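\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,booktabs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}[MainTheorem]
\renewcommand{\theMainCorollary}{\theMainTheorem\arabic{MainCorollary}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}[1][n]{\mathfrak{S}_{#1}}
\newcommand{\An}[1][n]{\mathfrak{A}_{#1}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\HSn}{\HH_\xi(\Sn)}
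\newcommand{\HAn}{\HH_\xi(\An)}
\newcommand{\RSn}{\RR_e(\Sn)}
\newcommand{\RAn}{\RR_e(\An)}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sgn}{\mathtt{sgn}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Sign involutions and the grading on alternating Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that, over a field of characteristic not~$2$
  containing certain square roots, the alternating Hecke algebra is
  isomorphic to the subalgebra of the quiver Hecke algebra of~$\Sn$ that
  is fixed by the graded sign involution. Boys and Mathas state this
  theorem with fewer square roots. Their statement fails for the group
  algebra of~$\An[5]$, and we show that all of our square roots are
  needed. The same proof puts a $\Z$-grading on the alternating Hecke
  algebras over every field of characteristic not~$2$.
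\end{abstract}

\maketitle

\section*{Introduction}

Brundan and Kleshchev~\cite{BK} graded the Iwahori-Hecke algebra $\HSn$ of
the symmetric group by identifying it with a cyclotomic quiver Hecke algebra
$\RSn$ of Khovanov, Lauda and Rouquier~\cite{KL1,Rouquier}. Here $\xi$ is a
non-zero element of a field~$F$ and $e$ is its \textbf{quantum
characteristic}: the least $e>0$ with $1+\xi+\dots+\xi^{e-1}=0$, or
$e=\infty$ if there is none. This paper determines when the identification
can be made compatible with the sign automorphism.

Each of the two algebras has its own version of this automorphism. The fixed
points of the involution $\#$ of~$\HSn$ form Mitsuhashi's alternating Hecke
algebra $\HAn$~\cite{Mitsuhashi}, which is $F\An$ when $\xi=1$. The fixed
points of the homogeneous involution $\sgn$ of~$\RSn$, from~\cite{KMR}, form
a graded algebra~$\RAn$.

Suppose that $e\ne2$ and that $F$ does not have characteristic~$2$. The main
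theorem of Boys and Mathas~\cite[Theorem~A]{BM} asserts that $\HAn\cong\RAn$
for all~$n$ provided that $F$ is \emph{large enough}, by which they mean
that $F$ contains $\sqrt\xi$ and $\sqrt{1+\xi+\xi^2}$ if $e>3$. (We refer
throughout to the arXiv version of~\cite{BM}.) With this definition the
assertion is false: Example~\ref{Ex:A5} shows that it fails for $\xi=1$ and
$n=5$ over~$\F_{13}$, and over~$\mathbb{Q}(\sqrt3)$. We therefore prove it
under a different hypothesis on~$F$, which is necessary as well as
sufficient. For $k\ge0$ set
\[
   a_k=\xi^{-k}+\xi^{1-k}+\dots+\xi^{k}.
\]

\begin{MainTheorem}\label{T:Main}
  Let $F$ be a field of characteristic not~$2$, let $\xi\in F^\times$ have
  quantum characteristic $e\ne2$ and fix $N\ge1$. The following are
  equivalent.
  \begin{enumerate}[\upshape(a)]
    \item The scalar $a_k$ is a square in~$F$ whenever $2k+1\le N$ and
    $2k+1<e$.
    \item For each $n\le N$ there is an algebra isomorphism
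    $\Theta\colon\RSn\to\HSn$ such that $\Theta\circ\sgn=\#\circ\Theta$.
    \item For each $n\le N$ the $F$-algebras $\HAn$ and $\RAn$ are
    isomorphic.
  \end{enumerate}
\end{MainTheorem}

Condition~(a) holds if $F$ is algebraically closed. It also holds over the
extension of~$F$ in which \cite[\S2.4]{BM} works before descending to~$F$.
If $e\le6$ or $N\le4$ then (a) follows from the hypothesis of~\cite{BM},
because $a_0=1$, $a_1=\xi^{-1}(1+\xi+\xi^2)$ and, when $e=6$,
$a_2=-\xi^3=1$. Letting $N$ vary gives all of the pairs $(F,\xi)$ for which
the conclusion of \cite[Theorem~A]{BM} is true.

\begin{MainCorollary}
  With $F$ and $\xi$ as in Theorem~\ref{T:Main}, $\HAn\cong\RAn$ for
  all~$n$ if and only if $a_k$ is a square in~$F$ whenever $2k+1<e$.
\end{MainCorollary}

For instance, if $p$ is an odd prime and $F\supseteq\F_{p^2}$ then
$F\An\cong\RR_p(\An)$ for all~$n$. When a square root is missing our proof
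locates the first~$n$ at which the isomorphism fails; we make no claim about
individual larger values of~$n$. The grading, however, exists in all cases.
The next result proves \cite[Corollary~A1]{BM} with no square roots at all.

\begin{MainTheorem}\label{T:Graded}
  Let $F$ be any field of characteristic not~$2$ and let $\xi\in F^\times$
  have quantum characteristic $e\ne2$. Then $\HAn$ is isomorphic to a
  $\Z$-graded subalgebra of~$\RSn$. Over the algebraic closure of~$F$ this
  subalgebra becomes isomorphic to~$\RAn$ as a graded algebra.
\end{MainTheorem}

The approach in~\cite{BM}, which is the only earlier one that we know, is to
deform $\HSn$ over a local ring, define new generators using the seminormal
forms of Hu and Mathas~\cite{HM} and then establish a new presentation. Our
argument needs no deformation and no new presentation. We keep the original
Brundan-Kleshchev isomorphism, which does not intertwine the involutions,
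and observe that $\#$ preserves the filtration of $\RSn$ by degree. Any such
involution is conjugate to its leading term. The leading term of~$\#$ differs
from~$\sgn$ only by scalars, and these are removed by rescaling the
generators. Square roots are needed only for the pairs of residues $(k,-k)$,
where negating the two residues is the same as swapping them.

Two of the ingredients are standard. Lemma~\ref{L:Conjugate} adapts the
familiar argument that two involutions whose product has odd order are
conjugate, and rescalings of quiver Hecke generators go back
to~\cite{KL2,Rouquier}. Rostam~\cite{Rostam}, for the groups $G(r,p,n)$, and
Poulain d'Andecy and Walker~\cite{PW}, in type~$B$, make the
Brundan-Kleshchev isomorphism compatible with other symmetries by choosing
special power series in its definition; in our argument only the constant
terms of these series matter. Square roots of odd integers are classical in
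the character theory of~$\An$~\cite[\S2.5]{JK}, and Mathas and
Neves~\cite{MN} use square roots of quantum integers to split the semisimple
algebras~$\HAn$.

Section~\ref{S:Hecke} fixes notation and states the theorem of Brundan and
Kleshchev, which is the one substantial result quoted in the construction
of~$\Theta$. Section~\ref{S:Leading} constructs~$\Theta$ and proves
Theorem~\ref{T:Graded}. Section~\ref{S:Necessary} shows that the square roots
are necessary and gives the counterexample.

\section{Hecke algebras and their sign involutions}\label{S:Hecke}
This section recalls the two algebras, their involutions and the isomorphism
between the algebras. Throughout, $F$ is a field of characteristic not~$2$
and $\xi\in F^\times$ has quantum characteristic $e\ne2$. An
\textbf{involution} is an $F$-algebra automorphism that squares to the
identity. Conjugate involutions have isomorphic fixed-point subalgebras.

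\subsection{Iwahori-Hecke algebras}
The algebra $\HH=\HSn$ has generators $T_1,\dots,T_{n-1}$, which satisfy the
braid relations of~$\Sn$ and $(T_r-\xi)(T_r+1)=0$. The \textbf{hash
involution} is given by
\[
   T_r^\#=-\xi T_r^{-1}=-T_r+\xi-1,
\]
and $\HAn=\{h\in\HH\mid h^\#=h\}$. Define the commuting
\textbf{Jucys-Murphy elements} $X_1,\dots,X_n$ by
\begin{align*}
  X_1&=1, & X_{r+1}&=\xi^{-1}T_rX_rT_r, &&\text{if }\xi\ne1,\\
  X_1&=0, & X_{r+1}&=T_rX_rT_r+T_r,     &&\text{if }\xi=1.
\end{align*}
By induction on~$r$,
\begin{equation}\label{E:Xhash}
   X_r^\#=X_r^{-1}\ \text{ if }\xi\ne1
   \qquad\text{and}\qquad
   X_r^\#=-X_r\ \text{ if }\xi=1.
\end{equation}

Let $I=\Z/e\Z$, with $I=\Z$ if $e=\infty$. For $m\in I$ set
$[m]=(\xi^m-1)/(\xi-1)$ if $\xi\ne1$, and $[m]=m$ if $\xi=1$. Then $[m]=0$
only when $m=0$ in~$I$. Moreover, $[-m]=-\xi^{-m}[m]$ and
$a_k=\xi^{-k}[2k+1]$.

\subsection{Cyclotomic quiver Hecke algebras}
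For $i,j\in I$ write $i\to j$, or $j\leftarrow i$, if $j=i+1$. Call $i$ and
$j$ \textbf{adjacent} if $j=i\pm1$ and \textbf{distant} if $j\ne i,i\pm1$.
Let $Q_n^+$ be the set of formal sums
$\alpha=\alpha_{i_1}+\dots+\alpha_{i_n}$, for $\bi=(i_1,\dots,i_n)\in I^n$,
and let $I^\alpha$ be the set of sequences~$\bi$ that give~$\alpha$. The
\textbf{support} of~$\alpha$ is $\{i_1,\dots,i_n\}$, and
$\alpha'=\alpha_{-i_1}+\dots+\alpha_{-i_n}$. The transposition $s_r=(r,r+1)$
acts on~$I^n$ by place permutations. We use the sign conventions
of~\cite{BM}.

\begin{Definition}[Khovanov and Lauda~\cite{KL1}, Rouquier~\cite{Rouquier}]
  \label{D:KLR}
  For $\alpha\in Q_n^+$ let $\RR_\alpha$ be the unital $F$-algebra generated
  by $\psi_1,\dots,\psi_{n-1}$, $y_1,\dots,y_n$ and orthogonal idempotents
  $e(\bi)$, for $\bi\in I^\alpha$, that sum to~$1$. The relations are that
  $y_1=0$, that $e(\bi)=0$ if $i_1\ne0$, and
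  \begin{gather*}
    y_ry_s=y_sy_r,\qquad y_re(\bi)=e(\bi)y_r,\qquad
    \psi_re(\bi)=e(s_r\bi)\psi_r,\\
    \psi_ry_s=y_s\psi_r\ \text{ if }s\ne r,r+1,\qquad
    \psi_r\psi_s=\psi_s\psi_r\ \text{ if }|r-s|>1,\\
    (\psi_ry_{r+1}-y_r\psi_r)e(\bi)=\delta_{i_ri_{r+1}}e(\bi)
       =(y_{r+1}\psi_r-\psi_ry_r)e(\bi),\tag{R1}\\
    \psi_r^2e(\bi)=\begin{cases}
      0,&\text{if }i_r=i_{r+1},\\
      (y_r-y_{r+1})e(\bi),&\text{if }i_r\to i_{r+1},\\
      (y_{r+1}-y_r)e(\bi),&\text{if }i_r\leftarrow i_{r+1},\\
      e(\bi),&\text{otherwise},
    \end{cases}\tag{R2}\\
    (\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)=\begin{cases}
      -e(\bi),&\text{if }i_r=i_{r+2}\to i_{r+1},\\
      e(\bi),&\text{if }i_r=i_{r+2}\leftarrow i_{r+1},\\
      0,&\text{otherwise}.
    \end{cases}\tag{R3}
  \end{gather*}
  Set $\RR=\RSn=\bigoplus_{\alpha\in Q_n^+}\RR_\alpha$.
\end{Definition}

The algebra $\RR$ is $\Z$-graded, with $\deg e(\bi)=0$, $\deg y_r=2$ and
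$\deg\psi_re(\bi)$ equal to $-2$, $1$ or~$0$ according as $i_r$ and
$i_{r+1}$ are equal, adjacent or distant. The relations are preserved by the
homogeneous involution $\sgn$ of~\cite{KMR}, where
\[
   e(\bi)^\sgn=e(-\bi),\qquad y_r^\sgn=-y_r,\qquad \psi_r^\sgn=-\psi_r.
\]
It maps $\RR_\alpha$ onto~$\RR_{\alpha'}$. By definition,
$\RAn=\{h\in\RR\mid h^\sgn=h\}$.

The following lemma serves only to bound the number of square roots in terms
of~$n$. Set $\beta_k=\alpha_{-k}+\alpha_{1-k}+\dots+\alpha_k$.

\begin{Lemma}\label{L:Support}
  Suppose that $\alpha=\alpha'$, that $\RR_\alpha\ne0$ and that the support
  of~$\alpha$ contains~$k$, where $0<2k<e$. Then $2k+1\le n$, with equality
  only if $\alpha=\beta_k$.
\end{Lemma}

\begin{proof}
  It suffices to show that the support contains the $2k+1$ distinct residues
  $-k,\dots,k$. Fix $\bi\in I^\alpha$ with $e(\bi)\ne0$, so that $i_1=0$.
  Suppose that $l$, and hence also~$-l$, is missing from the support, where
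  $0<l<k$. Let $i_r$ be the first entry of~$\bi$ outside
  $\{1-l,\dots,l-1\}$. Then $i_r$ is distant from all earlier entries, so
  (R2) gives
  $e(\bi)=\psi_{r-1}\cdots\psi_1e(\bj)\psi_1\cdots\psi_{r-1}$ with
  $j_1=i_r\ne0$. As $e(\bj)=0$, this is a contradiction.
\end{proof}

\subsection{The Brundan-Kleshchev isomorphism}
Let $y$ and $y'$ be indeterminates. Given $i,j\in I$, set $x=\xi^i(1-y)$ and
$x'=\xi^j(1-y')$ if $\xi\ne1$, and set $x=i+y$ and $x'=j+y'$ if $\xi=1$.
Define an invertible power series $Q_{ij}\in F[[y,y']]$ as follows.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{ccccc}
  \toprule
  & i=j & i\to j & i\leftarrow j & i,j\text{ distant}\\
  \midrule
  \xi\ne1 & 1-\xi+\xi y'-y & \dfrac{\xi x'-x}{(x-x')^2} & \xi^i
          & \dfrac{x-\xi x'}{x-x'}\\
  \xi=1   & 1+y'-y & \dfrac{x-x'-1}{(x-x')^2} & 1
          & \dfrac{x-x'-1}{x-x'}\\[1ex]
  \bottomrule
\end{array}
\]

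\begin{Theorem}[{Brundan and Kleshchev~\cite[Main Theorem]{BK}}]\label{T:BK}
  There is an algebra isomorphism $\RR\cong\HH$ with the following
  properties, where we use it to identify the two algebras.
  \begin{enumerate}[\upshape(a)]
    \item For $\bi\in I^n$, the subspace $e(\bi)\HH$ is the simultaneous
    generalised eigenspace for left multiplication by $X_1,\dots,X_n$ on
    which $X_r$ has eigenvalue $\xi^{i_r}$, if $\xi\ne1$, and $i_r$, if
    $\xi=1$.
    \item Each $y_r$ is nilpotent, and $X_re(\bi)$ is equal to
    $\xi^{i_r}(1-y_r)e(\bi)$, if $\xi\ne1$, and to $(i_r+y_r)e(\bi)$, if
    $\xi=1$.
    \item There are power series $P_{ij}\in F[[y,y']]$ such that if
    $(i_r,i_{r+1})=(i,j)$ then
    \[
      \psi_re(\bi)=\bigl(T_r+P_{ij}(y_r,y_{r+1})\bigr)
                   Q_{ij}(y_r,y_{r+1})^{-1}e(\bi).
    \]
  \end{enumerate}
\end{Theorem}

These formulas can be found in \cite[\S3.3]{BK} for $\xi=1$, and in
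\cite[\S4]{BK} or \cite[\S2.5]{BKW} for $\xi\ne1$. We have negated $Q_{ij}$
when $i\to j$, which converts the signs in (R2) and~(R3) from those
of~\cite{BK} to those of~\cite{BM}. From now on $\RR=\HH$, so that $\#$ and
$\sgn$ are involutions of the same finite dimensional graded algebra.

Let $q_{ij}\in F^\times$ be the constant term of~$Q_{ij}$. The next lemma is
all that we use from the table.

\begin{Lemma}\label{L:Constants}
  There is a scalar $\kappa\in F^\times$ such that, for all $i,j\in I$,
  \[
    q_{ii}=q_{00}\qquad\text{and}\qquad
    q_{ij}q_{ji}=\begin{cases}
      \kappa,&\text{if $i,j$ are adjacent},\\
      \xi[m-1][m+1]/[m]^2,&\text{if $i,j$ are distant},
    \end{cases}
  \]
  where $m=j-i$. In particular, $q_{ij}q_{ji}=q_{-i,-j}q_{-j,-i}$.
\end{Lemma}

\begin{proof}
  Put $y=y'=0$ in the table. This shows that $q_{ii}$ does not depend
  on~$i$, and it gives $\kappa=\xi(\xi+1)/(\xi-1)$ if $\xi\ne1$ and
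  $\kappa=-2$ if $\xi=1$. If $i$ and $j$ are distant then
  $q_{ij}=[m+1]/[m]$ and $q_{ji}=[1-m]/[-m]=\xi[m-1]/[m]$. The last claim
  holds because the pairs $(i,j)$ and $(-j,-i)$ give the same~$m$.
\end{proof}

\section{The leading term of the hash involution}\label{S:Leading}
This section conjugates $\#$ first to a homogeneous involution and then,
when the field allows, to~$\sgn$.

\subsection{Filtered involutions}
Let $A=\bigoplus_{d\in\Z}A_d$ be a finite dimensional graded $F$-algebra and
set $A_{\ge d}=\bigoplus_{d'\ge d}A_{d'}$. An involution $\phi$ of~$A$ is
\textbf{filtered} if $\phi(A_d)\subseteq A_{\ge d}$ for all~$d$. It is enough
to check this on homogeneous generators of~$A$. The \textbf{leading term}
of~$\phi$ is the linear map $\gr\phi$ that sends $a\in A_d$ to the
degree~$d$ component of~$\phi(a)$. Comparing lowest components in
$\phi(ab)=\phi(a)\phi(b)$ and $\phi^2(a)=a$ shows that $\gr\phi$ is a
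homogeneous involution of~$A$.

\begin{Lemma}\label{L:Conjugate}
  Every filtered involution $\phi$ of~$A$ is conjugate to $\gr\phi$ by an
  algebra automorphism of~$A$.
\end{Lemma}

\begin{proof}
  Set $\sigma=\gr\phi$ and $u=\phi\sigma$. Then $\sigma u\sigma=u^{-1}$, and
  $u-1$ is nilpotent because it maps $A_{\ge d}$ into $A_{\ge d+1}$. We
  claim that there is an algebra automorphism~$v$ such that $v^2=u$ and
  $\sigma v\sigma=v^{-1}$. Given this,
  $v\sigma v^{-1}=v^2\sigma=u\sigma=\phi$.

  In characteristic $p>2$ the order $m$ of~$u$ is a power of~$p$, so we can
  take $v=u^{(m+1)/2}$. In characteristic zero define
  $u^t=\sum_{l\ge0}\binom tl(u-1)^l$, for $t\in F$. This is a finite sum, so
  \[
     u^t(ab)=u^t(a)u^t(b),\qquad u^su^t=u^{s+t},\qquad
     \sigma u^t\sigma=u^{-t}
  \]
  are polynomial identities in $s$ and~$t$. They hold for all integers, and
  hence for all $s,t\in F$. Take $v=u^{1/2}$.
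\end{proof}

\begin{Proposition}\label{P:Leading}
  The involution $\#$ of~$\RR$ is filtered. Its leading term $\sigma=\gr\#$
  is given by
  \[
    \sigma\bigl(e(\bi)\bigr)=e(-\bi),\qquad \sigma(y_r)=-y_r,\qquad
    \sigma\bigl(\psi_re(\bi)\bigr)=-\frac{q_{-i,-j}}{q_{ij}}\,\psi_re(-\bi),
  \]
  where $(i,j)=(i_r,i_{r+1})$.
\end{Proposition}

\begin{proof}
  By \eqref{E:Xhash} and Theorem~\ref{T:BK}(a), $\#$ maps $e(\bi)\HH$ onto
  $e(-\bi)\HH$. Applying $\#$ to $1=\sum_\bi e(\bi)$ therefore gives
  $e(\bi)^\#=e(-\bi)$. Now \eqref{E:Xhash} and Theorem~\ref{T:BK}(b) show
  that $y_r^\#=-y_r$ if $\xi=1$, and that
  $y_r^\#=1-(1-y_r)^{-1}=-y_r-y_r^2-\cdots$ if $\xi\ne1$. In particular, $\#$
  sends a power series in $y_r$ and~$y_{r+1}$ to another one with the same
  constant term.

  Multiply the formula in Theorem~\ref{T:BK}(c) on the left by $e(s_r\bi)$,
  apply~$\#$ and then substitute
  $T_re(-\bi)=(\psi_rQ_{-i,-j}-P_{-i,-j})e(-\bi)$. Omitting the arguments
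  $y_r,y_{r+1}$, this gives
  \begin{align*}
    \bigl(\psi_re(\bi)\bigr)^\#
      &=e(-s_r\bi)\bigl(-T_r+\xi-1+P_{ij}^\#\bigr)(Q_{ij}^\#)^{-1}e(-\bi)\\
      &=-\psi_r\,Q_{-i,-j}(Q_{ij}^\#)^{-1}e(-\bi)+\delta_{ij}\,f\,e(-\bi),
  \end{align*}
  for some power series $f$ in $y_r$ and~$y_{r+1}$. Let
  $d=\deg\psi_re(\bi)=\deg\psi_re(-\bi)$. The first summand is
  $-(q_{-i,-j}/q_{ij})\psi_re(-\bi)$ plus terms of degree greater than~$d$.
  The second lies in $\RR_{\ge0}$ and it occurs only when $i=j$, in which
  case $d=-2$. The proposition follows.
\end{proof}

\subsection{Rescaled KLR generators}
It remains to remove the scalars $q_{-i,-j}/q_{ij}$. Let
$K=\{k\in\Z\mid k\ge1\text{ and }2k+1<e\}$. For $i\in I$ let $|i|$ be the
least absolute value of an integer representing~$i$. The distant pairs
$(i,j)$ with $|i|=|j|$ are exactly $(k,-k)$ and $(-k,k)$, for $k\in K$. By
Lemma~\ref{L:Constants},
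\begin{equation}\label{E:Diagonal}
   q_{k,-k}\,q_{-k,k}=\frac{\xi[2k-1][2k+1]}{[2k]^2}
      =a_{k-1}a_k\Bigl(\frac{\xi^k}{[2k]}\Bigr)^2,
   \qquad\text{for }k\in K.
\end{equation}
Set $c_k=1$ if $a_{k-1}a_k$ is a square in~$F$, and $c_k=a_{k-1}a_k$
otherwise. Define $c_{k,-k}=c_k$ and $c_{-k,k}=c_k^{-1}$, for $k\in K$, and
$c_{ij}=1$ for all other pairs $i,j\in I$.

\begin{Proposition}\label{P:Rescale}
  There is a homogeneous automorphism $\rho$ of~$\RR$ such that the
  involution $\tau=\rho^{-1}\sigma\rho$ is given by
  \[
    \tau\bigl(e(\bi)\bigr)=e(-\bi),\qquad \tau(y_r)=-y_r,\qquad
    \tau\bigl(\psi_re(\bi)\bigr)=-c_{i_ri_{r+1}}\psi_re(-\bi).
  \]
  Consequently, $\#$ is conjugate to~$\tau$.
\end{Proposition}

\begin{proof}
  By \eqref{E:Diagonal}, for each $k\in K$ we can choose $w_k\in F^\times$
  with $q_{k,-k}q_{-k,k}=c_kw_k^2$. Define $b_{ij}=q_{ij}/p_{ij}$, where
  \[
    p_{ij}=\begin{cases}
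      \kappa q_{00},&\text{if }i=j,\\
      q_{ij}q_{ji},&\text{if $i,j$ are distant and }|i|<|j|,\\
      w_k,&\text{if $(i,j)=(k,-k)$ with }k\in K,\\
      c_kw_k,&\text{if $(i,j)=(-k,k)$ with }k\in K,\\
      1,&\text{otherwise}.
    \end{cases}
  \]
  Lemma~\ref{L:Constants} shows that $p_{-i,-j}=c_{ij}p_{ij}$ and that
  \[
     b_{ii}=\kappa^{-1},\qquad
     b_{ij}b_{ji}=\begin{cases}
        \kappa,&\text{if $i,j$ are adjacent},\\
        1,&\text{if $i,j$ are distant}.
     \end{cases}
  \]
  Define $\rho$ on the generators by
  \[
     e(\bi)\mapsto e(\bi),\qquad y_r\mapsto\kappa y_r,\qquad
     \psi_re(\bi)\mapsto b_{i_ri_{r+1}}\psi_re(\bi).
  \]
  Only (R1)--(R3) need checking. Write $i,j,l$ for $i_r,i_{r+1},i_{r+2}$.
  The outer expressions in~(R1) are multiplied by $\kappa b_{ij}$, which
  is~$1$ if $i=j$. The left side of~(R2) is multiplied by $b_{ij}b_{ji}$,
  and so is the right side. Both products in~(R3) are multiplied by
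  $b_{ij}b_{il}b_{jl}$, which is~$1$ if $i=l$ is adjacent to~$j$. Hence,
  $\rho$ is a surjective homogeneous endomorphism of the finite dimensional
  algebra~$\RR$, so it is an automorphism.

  The formulas for $\tau(e(\bi))$ and $\tau(y_r)$ are clear. By
  Proposition~\ref{P:Leading},
  \[
     \sigma\rho\bigl(\psi_re(\bi)\bigr)
       =-\frac{q_{-i,-j}}{p_{ij}}\psi_re(-\bi)
       =-c_{ij}b_{-i,-j}\psi_re(-\bi)
       =\rho\bigl(-c_{ij}\psi_re(-\bi)\bigr),
  \]
  which is the third formula. The last claim follows from
  Lemma~\ref{L:Conjugate}.
\end{proof}

\subsection{The isomorphism of the alternating algebras}
If $a_k$ is a square for all $k\in K$ then $\tau=\sgn$, and we are done. The
next lemma lets us ignore the values of~$k$ that are large compared with~$n$.

\begin{Lemma}\label{L:Blocks}
  Suppose that $\alpha\ne\alpha'$, or that $c_k=1$ for every $k\in K$ in the
  support of~$\alpha$. Then $\tau$ and $\sgn$ restrict to conjugate
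  involutions of $\RR_\alpha+\RR_{\alpha'}$.
\end{Lemma}

\begin{proof}
  If $\alpha=\alpha'$ then $\tau$ and $\sgn$ agree on~$\RR_\alpha$.
  Otherwise, they both swap the two summands of
  $\RR_\alpha\oplus\RR_{\alpha'}$. The automorphism $g$ that is the identity
  on~$\RR_\alpha$ and $\tau\circ\sgn$ on~$\RR_{\alpha'}$ then satisfies
  $g\circ\sgn=\tau\circ g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main},
   \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}]
  Assume~(a) and let $n\le N$. Then $c_k=1$ for all $k\in K$ with
  $2k+1\le n$. By Lemma~\ref{L:Support}, we can apply Lemma~\ref{L:Blocks}
  whenever $\RR_\alpha\ne0$, so $\sgn$ is conjugate to~$\tau$ on~$\RR$. By
  Proposition~\ref{P:Rescale}, $\sgn$ is conjugate to~$\#$, which is~(b).
  Restricting $\Theta$ to the fixed points gives~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Graded}]
  By Lemma~\ref{L:Conjugate} and Proposition~\ref{P:Leading}, $\HAn$ is
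  isomorphic to the fixed-point subalgebra of~$\sigma$, which is graded
  because $\sigma$ is homogeneous. The involution~$\sigma$, and its fixed
  points, are compatible with extension of scalars. Over the algebraic
  closure of~$F$ every $c_k$ is~$1$, so there the homogeneous
  automorphism~$\rho$ of Proposition~\ref{P:Rescale} conjugates $\sigma$
  to~$\sgn$.
\end{proof}

\section{The square roots are necessary}\label{S:Necessary}
The isomorphism $\HAn\cong\RAn$ is now established. This section shows that
the hypothesis on the field cannot be weakened.

\subsection{Hook partitions}
The first missing square root can be seen in the centre of the algebra.

\begin{proof}[Proof of Theorem~\ref{T:Main},
   \textup{(c)}$\Rightarrow$\textup{(a)}]
  Suppose that (a) fails. Let $k\in K$ be minimal such that $a_k$ is not a
  square and set $n=2k+1\le N$ and $\beta=\beta_k$. Then $c_k$ is not a
  square, whereas $c_l=1$ for $l<k$. By Proposition~\ref{P:Rescale}, it is
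  enough to show that the fixed-point subalgebras of $\tau$ and $\sgn$ have
  non-isomorphic centres. By Lemmas~\ref{L:Support} and~\ref{L:Blocks}, the
  two involutions are conjugate on $\bigoplus_{\alpha\ne\beta}\RR_\alpha$. A
  finite dimensional algebra is a direct product of indecomposable algebras
  in only one way, so we need only compare them on~$\RR_\beta$.

  Since $n<e$, the algebra $\HH$ is split semisimple. It has one irreducible
  module for each partition~$\lambda$ of~$n$, and $e(\bi)$ is non-zero on
  this module exactly when $\bi$ is the residue sequence of a standard
  $\lambda$-tableau; see \cite[Chapter~3]{Mathas}. The only partition
  of~$n$ with residues $-k,\dots,k$ is the hook $(k+1,1^k)$. Hence,
  $\RR_\beta$ is a full matrix algebra over~$F$. By the Skolem-Noether
  theorem, $\sgn$ acts on~$\RR_\beta$ as conjugation by a unit~$J$, and
  $J^2=\mu$ is a scalar because $\sgn$ is an involution.

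  The residues $k$ and $-k$ occur once each in every $\bi\in I^\beta$. Let
  $D=\sum_{\bi\in I^\beta}d_\bi e(\bi)$, where $d_\bi=c_k$ if $-k$
  precedes~$k$ in~$\bi$ and $d_\bi=1$ otherwise. Then $D^\sgn D=c_k$ and
  $D\psi_re(\bi)D^{-1}=c_{i_ri_{r+1}}\psi_re(\bi)$. Therefore, $\tau$ acts
  on~$\RR_\beta$ as conjugation by~$JD$, and
  \[
      (JD)^2=D^\sgn J^2D=c_k\mu.
  \]
  Neither $J$ nor $JD$ is a scalar, since both conjugate $e(\bi)$ to the
  orthogonal idempotent $e(-\bi)$, for all $\bi\in I^\beta$. The centre of
  the centraliser of a matrix~$M$ is~$F[M]$. So, the two fixed-point
  subalgebras of~$\RR_\beta$ have centres $F[z]/(z^2-\mu)$ and
  $F[z]/(z^2-c_k\mu)$. These are not isomorphic because $c_k$ is not a
  square.
\end{proof}

\subsection{The alternating group of degree five}
We finish with a counterexample to \cite[Theorem~A]{BM} that can be checked
directly from Definition~\ref{D:KLR}, without using any of the results above.

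\begin{Example}\label{Ex:A5}
  Let $\xi=1$ and $n=5$, and take either $F=\F_{13}$ and $e=13$, or
  $F=\mathbb{Q}(\sqrt3)$ and $e=\infty$. In both fields $3$ is a square and
  $5$ is not. In particular, $F$ is large enough in the sense of~\cite{BM}.

  Let $V$ be the vector space with basis $\{v_\bi\}$, where $\bi$ runs over
  the six sequences consisting of~$0$ followed by a shuffle of $(1,2)$ and
  $(-1,-2)$. Set $e(\bj)v_\bi=\delta_{\bi\bj}v_\bi$ and $y_rv_\bi=0$. Set
  $\psi_rv_\bi=v_{s_r\bi}$ if one of $i_r,i_{r+1}$ is positive and the other
  is negative, and $\psi_rv_\bi=0$ otherwise. In the first case $i_r$ and
  $i_{r+1}$ are distant and in the second they are adjacent, so (R2) holds.
  Both products in~(R3) act as zero and the remaining relations are clear.
  The operators $\psi_r$ connect all six basis vectors, so we obtain a
  surjection $\RR_e(\Sn[5])\to\End_F(V)$.

  Let $\ell(\bi)$ be the number of pairs $r<s$ with $i_r<0<i_s$ and define
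  $Jv_\bi=(-1)^{\ell(\bi)}v_{-\bi}$. Conjugation by~$J$ induces $\sgn$ on the
  generators, and $J^2=1$ since $\ell(\bi)+\ell(-\bi)=4$. Both eigenspaces
  of~$J$ have dimension~$3$. Averaging over~$\sgn$ shows that
  $\RR_e(\An[5])$ maps onto the centraliser of~$J$, which is
  $M_3(F)\times M_3(F)$.

  In contrast, $M_3(F)$ is not a quotient of~$F\An[5]$. Indeed, $60$ is
  invertible in~$F$, and the two absolutely irreducible characters
  of~$\An[5]$ of degree~$3$ take the values $\frac12(1\pm\sqrt5)\notin F$ on
  the $5$-cycles. Hence, $F\An[5]\not\cong\RR_e(\An[5])$.
  \hfill$\Diamond$
\end{Example}

\begin{Remark}
  One step that fails in \cite[\S2.4]{BM} is the claim that the generators
  $\psi_2^{\mathcal O}$ and $\psi_4^{\mathcal O}$ defined there commute. The
  element $\psi_4^{\mathcal O}e(\bi)$ is given by different formulas for
  $i_2=1$ and $i_2=-1$, and $\psi_2^{\mathcal O}$ interchanges these two
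  cases. Explicitly, specialise to $\xi=1$ in characteristic zero and set
  $\theta_r=T_rX_r-X_rT_r$ and $\bi=(0,1,-1,2,-2)$. The definitions
  in~\cite{BM} give $\psi_4^{\mathcal O}e(\bi)=-\frac13\theta_4e(\bi)$ and
  $\psi_4^{\mathcal O}e(s_2\bi)=-\frac15\theta_4e(s_2\bi)$, whereas
  $\psi_2^{\mathcal O}$ is the same non-zero multiple of~$\theta_2$ on
  $e(\bi)$ and on~$e(s_4\bi)$. As
  $\theta_2\theta_4e(\bi)=\theta_4\theta_2e(\bi)\ne0$, it follows that
  $3\psi_2^{\mathcal O}\psi_4^{\mathcal O}e(\bi)
    =5\psi_4^{\mathcal O}\psi_2^{\mathcal O}e(\bi)\ne0$.
\end{Remark}

\end{document}
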